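\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\newcommand{\V}{\mathcal V}
\newcommand{\A}{\mathbf A}
\newcommand{\Lg}{\mathrm L}
\newcommand{\FLe}{\mathrm{FL_e}}
\newcommand{\FLew}{\mathrm{FL_{ew}}}
\newcommand{\Luk}{\textup{\textbf{\L}}}
\newcommand{\To}{\Rightarrow}
\newcommand{\Eq}{\Leftrightarrow}

\title[Substructural logics without negation fixpoints]{Explosive substructural logics without negation fixpoints are connexive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fazio, Ledda and Paoli proved that intuitionistic logic is deductively equivalent to a strongly connexive logic. We find the exact range of this phenomenon among the explosive substructural logics with exchange that do not prove excluded middle. Such a logic is deductively equivalent to a connexive logic with the same negation if and only if negation has no fixpoint in its nontrivial algebras, and strong connexivity can then be had as well. In particular, an axiomatic extension of $\FLew$ strictly below classical logic has such an equivalent if and only if it is not contained in three-valued \L ukasiewicz logic. For extensions of $\FLew$ with the finite model property, we also settle the case where negation may be redefined.
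\end{abstract}

\maketitle

\section{Introduction}

Connexive logic grows out of the ancient idea that no proposition implies, or is implied by, its own negation. In current usage \cite{Wansing}, a logic is \emph{connexive} when it proves
\begin{itemize}
\item $\neg(x\to\neg x)$ (Aristotle 1),
\item $\neg(\neg x\to x)$ (Aristotle 2),
\item $(x\to y)\to\neg(x\to\neg y)$ (Boethius 1),
\item $(x\to\neg y)\to\neg(x\to y)$ (Boethius 2),
\end{itemize}
but does not prove the \emph{symmetry law} $(x\to y)\to(y\to x)$. It is \emph{strongly connexive} if it also meets two demands of Kapsner \cite{Kapsner}:
\begin{itemize}
\item no model satisfies a formula $\varphi\to\neg\varphi$;
\item no model satisfies both $\varphi\to\psi$ and $\varphi\to\neg\psi$.
\end{itemize}

Although these theses are classically false, familiar logics may obey them once a suitable arrow has been defined. Fazio, Ledda and Paoli \cite{FLP} showed that intuitionistic logic, with implication $\To$, is deductively equivalent to a strongly connexive logic $\mathrm{CHL}$, whose arrow can be written as
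\begin{equation}\label{old}
(x\To y)\land(y\To\neg\neg x).
\end{equation}
The closest subsequent work is by Fazio and St.~John \cite{FS}, who studied \eqref{old} and some variants of it in substructural logics with exchange. They proved that \eqref{old} obeys the four theses exactly in the logics with the Glivenko property relative to classical logic. In the presence of weakening, this means that $\neg(x\land\neg x)$ is a theorem. They also found that Kapsner's demands on their arrows amount to explosion. Cornejo and Sankappanavar \cite{CS} have investigated the theses in semi-Heyting algebras, where negation is again a pseudocomplement.

These results leave open which logics become connexive when \emph{every} definable arrow is allowed. We answer this question for explosive logics that do not prove excluded middle: the only obstacle is a nontrivial algebra with an element $a=\neg a$ (Theorem \ref{main}). In the presence of weakening, the obstacle is a single algebra, the three-element \L ukasiewicz chain. The Glivenko property thus turns out to be unnecessary. For instance, for $k\geq3$, the $k$-valued \L ukasiewicz logic is connexive in our sense exactly when $k$ is even.

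Our arrow is given by an explicit formula, which reduces to \eqref{old} in intuitionistic logic and in all Glivenko logics with weakening. The main step is to show that the absence of fixpoints forces a uniform bound on the orders of nilpotent elements. Such a bound is an inconsistency lemma in the sense of Raftery \cite{Raftery}. We exploit it through a double negation term of the kind used by L\'avi\v cka and P\v renosil \cite{LP}.

The paper runs as follows. Section \ref{prelim} fixes terminology. Section \ref{alg} develops the algebra and constructs the arrow. Section \ref{logic} derives the characterisation, treats translations that change negation, and refutes three natural strengthenings. Section \ref{phil} contains two conceptual remarks, and Section \ref{concl} lists what remains open.

\section{Preliminaries}\label{prelim}

\subsection{Substructural logics and their algebras}

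The standard facts in this subsection can be found in \cite{GJKO}. An \emph{$\FLe$-algebra} is an algebra $\langle A,\land,\lor,\cdot,\To,0,1\rangle$ consisting of a lattice, a commutative monoid with unit $1$ and an arbitrary constant $0$, such that $ab\leq c$ iff $a\leq b\To c$. We put
\[
\neg a:=a\To0,\qquad a\Eq b:=(a\To b)\land(b\To a)\land1.
\]
Products distribute over joins, $\neg$ reverses the order, and
\[
a\leq\neg\neg a,\qquad \neg\neg\neg a=\neg a,\qquad \neg1=\neg\neg0=0,\qquad \neg\neg a\cdot\neg\neg b\leq\neg\neg(ab).
\]
An element $a$ is \emph{designated} if $1\leq a$. So $\neg a$ is designated iff $a\leq0$. The algebra has \emph{weakening}, or is an $\FLew$-algebra, if $0$ and $1$ are its bounds. We write $\Luk_k$ for the $k$-element \L ukasiewicz chain.

A \emph{filter} is an upset that contains $1$ and is closed under meets and products. Filters correspond to congruences: $a/F=b/F$ iff $a\Eq b\in F$, and $a/F$ is designated iff $a\in F$. The filter generated by $z\leq1$ is $\{a:z^k\leq a\text{ for some }k\}$.

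By a \emph{substructural logic} we mean an axiomatic extension $\Lg$ of $\FLe$. It corresponds to a variety $\V$ of $\FLe$-algebras, and $\vdash_\Lg$ is preservation of designation in $\V$. We call $\Lg$ and $\V$ \emph{explosive} if $x,\neg x\vdash_\Lg y$, or equivalently if $1\nleq0$ in all nontrivial members of $\V$. Weakening implies explosion.

If $\V$ is explosive, then $0\land1$ generates the improper filter in the free algebra on one generator $y$. Hence $\V$ satisfies $(0\land1)^k\leq y$ for some $k$. We therefore have constant terms $\bot:=(0\land1)^k$ and $\top:=\bot\To\bot$ for the bounds, and $a\bot=\bot$. Call $z$ \emph{nilpotent} if $z\leq1$ and some power of $z$ is $\bot$. Since proper filters extend to maximal ones,
\begin{equation}\label{nil}
a\land1\text{ is nilpotent iff }a\text{ is designated in no simple quotient.}
\end{equation}

\subsection{Equivalence with a connexive logic}\label{equiv}

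We use the notion of deductive equivalence of \cite{FLP}, allowing the two languages to differ. A \emph{translation} fixes the variables and replaces each connective by a derived connective. Logics $\Lg'$ and $\Lg$ are \emph{deductively equivalent} if there are translations $\tau$ from $\Lg'$ to $\Lg$ and $\rho$ in the other direction with
\[
\Gamma\vdash_{\Lg'}\varphi\ \text{ iff }\ \tau(\Gamma)\vdash_\Lg\tau(\varphi),\qquad\qquad \tau\rho(\psi)\dashv\vdash_\Lg\psi.
\]
They have \emph{the same negation} if $\tau$ sends the negation of $\Lg'$ to a term equal to $\neg x$ in $\V$.

If $\Lg'$ is connexive, the translations of its arrow and negation obey the four theses in $\Lg$, and fail the symmetry law. Conversely, suppose we are given terms of $\Lg$ with these properties. Add them as new primitives, let $\tau$ unfold the definitions, and let $\rho$ be the inclusion. This yields a connexive logic deductively equivalent to $\Lg$. Its models are the expanded nontrivial members of $\V$, with their designated elements. So our problem is one about terms. Whether $\To$ can afterwards be deleted from the language is a further question, addressed in Theorem \ref{termeq} and Example \ref{ex:res}.

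\section{Fixpoint-free varieties}\label{alg}

Throughout this section, $\V$ is an explosive variety of $\FLe$-algebras.

\subsection{Definition and elementary properties}

\begin{definition}
$\V$ is \emph{fixpoint-free} if no nontrivial member of $\V$ has an element $a$ with $a=\neg a$.
\end{definition}

\begin{lemma}\label{ff}
The following are equivalent:
\begin{enumerate}
\item $\V$ is fixpoint-free;
\item for some $n\geq1$, $\V$ satisfies
\begin{equation}\tag{$\mathrm F_n$}
(x\Eq\neg x)^n\approx\bot;
\end{equation}
\item for some $n\geq1$, $\V$ satisfies $(x\Eq\neg x)^n\leq0$.
\end{enumerate}
If $\V$ has weakening, they are also equivalent to $\Luk_3\notin\V$.
\end{lemma}

\begin{proof}
Divide the free algebra on $x$ by the filter generated by $x\Eq\neg x$. The quotient has a fixpoint, so under (1) the filter contains $\bot$. This gives (2), which implies (3). Under (3), a fixpoint yields $1\leq0$, so (1) follows by explosion.

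The algebra $\Luk_3$ has a fixpoint. Conversely, if $a=\neg a$ in a nontrivial $\FLew$-algebra, then $a^2=0$ and $\{0,a,1\}$ is a copy of $\Luk_3$.
\end{proof}

\begin{lemma}\label{nec}
If some term $x\to y$ obeys Aristotle 1 and Boethius 1 in $\V$, then $\V$ is fixpoint-free.
\end{lemma}

\begin{proof}
Let $a=\neg a$ and $u:=a\to a=a\to\neg a$. Boethius 1 gives $1\leq u\to\neg u$, and Aristotle 1 gives $u\to\neg u\leq0$. So the algebra is trivial.
\end{proof}

\subsection{Structure theory}

Call $\V$ \emph{$n$-bounded} if $z^n=\bot$ for every nilpotent element $z$ of every member of $\V$.

\begin{theorem}\label{halving}
For every nilpotent element $z$ of $\A\in\V$ there is $w\in A$ with $z\leq w\Eq\neg w$. Consequently, if $\V$ satisfies $(\mathrm F_n)$, it is $n$-bounded.
\end{theorem}

\begin{proof}
For $k\geq1$, let $P(k)$ say that some $w$ satisfies
\[
w^2\leq0\qquad\text{and}\qquad z^k\cdot\neg w\leq w.
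\]
If $z^k=\bot$, then $w=\bot$ witnesses $P(k)$.

Suppose that $w$ witnesses $P(2k)$. Put $v:=z^k\cdot\neg w$ and $w':=w\lor v$. Then
\[
wv\leq w\cdot\neg w\leq0,\qquad v^2=(z^{2k}\cdot\neg w)\cdot\neg w\leq w\cdot\neg w\leq0.
\]
Hence $(w')^2=w^2\lor wv\lor v^2\leq0$. Moreover $z^k\cdot\neg w'\leq v\leq w'$. So $P(2k)$ implies $P(k)$.

Starting from a large power of $2$, we obtain a witness $w$ for $P(1)$. It satisfies $z\leq1\leq w\To\neg w$ and $z\leq\neg w\To w$. Under $(\mathrm F_n)$ we conclude that $z^n\leq(w\Eq\neg w)^n=\bot$.
\end{proof}

Boundedness lets a term detect what happens in all simple quotients at once. Put
\[
x^*:=(x\To\bot)\land1,\qquad \nu(x):=((x\land1)^n)^*,\qquad \Box x:=\nu(\nu(x)).
\]
Note that $\bot^*=1$, $1^*=\bot$ and $aa^*=\bot$.

\begin{lemma}[cf.\ \cite{LP}]\label{box}
Let $\V$ be $n$-bounded and $a\in\A\in\V$. If $a$ is designated in no simple quotient of $\A$, then $\Box a=\bot$. If it is designated in all of them, then $\Box a=1$.
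\end{lemma}

\begin{proof}
In the first case $(a\land1)^n=\bot$ by \eqref{nil}, so $\nu(a)=1$ and $\Box a=\bot$. In the second case $\nu(a)$ becomes $\bot$ in every simple quotient. The same computation, applied to $\nu(a)$, gives $\nu(\nu(a))=1$.
\end{proof}

\emph{Until the end of Subsection \ref{arrowsec}, we assume that $\V$ satisfies $(\mathrm F_n)$.}

\begin{definition}
An element $a$ of a simple member of $\V$ is \emph{low} if $a\leq0$ or $a^2\leq0$. It is \emph{high} if $\neg a$ is low. We write $a\sim b$ if $a,b$ are both low, or both high, or $\neg a=\neg b$.
\end{definition}

\begin{lemma}\label{simple}
In every simple member of $\V$:
\begin{enumerate}
\item whether $a$ is low, and whether it is high, depend only on $\neg a$; moreover, $a$ is low iff $\neg a$ is high;
\item the high elements form an upset containing $1$ and every $a\lor\neg a$;
\item no element is both low and high;
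\item $\sim$ is an equivalence relation, $a\sim b$ implies $\neg a\sim\neg b$, and always $a\sim\neg\neg a$ and $a\not\sim\neg a$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $a\leq0$ iff $1\leq\neg a$. Also, $a^2\leq0$ iff $a\leq\neg a$ iff $\neg\neg a\leq\neg a$. In particular $a$ is low iff $\neg\neg a$ is.

(2) The low elements form a downset containing $\neg1=0$, and $(\neg(a\lor\neg a))^2\leq\neg a\cdot\neg\neg a\leq0$.

(3) If $a$ is low and high, both $\neg a$ and $\neg\neg a$ are low. By explosion $1$ is not low, so neither of them is designated. That is, $a\nleq0$ and $\neg a\nleq0$. Therefore $a^2\leq0$ and $(\neg a)^2\leq0$, which gives $\neg\neg a\leq\neg a\leq\neg\neg a$. So $\neg a$ is a fixpoint, a contradiction.

(4) By (1) and (3), $\sim$ partitions the algebra into the low elements, the high elements, and the fibres of $\neg$ on the remainder. The next two claims follow from (1). Finally, $a\sim\neg a$ would make $\neg a$ a fixpoint, or make $a$ both low and high.
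\end{proof}

For elements of an arbitrary $\A\in\V$, write $a\simeq b$ if $a\sim b$ holds in every simple quotient of $\A$. This is an equivalence relation, it is preserved by $\neg$, and $a\simeq\neg\neg a$. Define
\begin{align*}
\ell(x)&:=\Box\neg x\lor\Box(\neg\neg x\To\neg x),\\
E(x,y)&:=\Box\bigl(\Box(\neg x\Eq\neg y)\lor(\ell(x)\land\ell(y))\lor(\ell(\neg x)\land\ell(\neg y))\bigr).
\end{align*}

\begin{lemma}\label{E}
Let $a,b\in\A\in\V$. Then $E(a,\neg\neg b)=E(a,b)$. If $a\sim b$ holds in no simple quotient, then $E(a,b)=\bot$. If $a\simeq b$, then $E(a,b)=1$ and $E(a,\neg b)=\bot$.
\end{lemma}

\begin{proof}
The variable $y$ occurs in $E$ only within $\neg y$, which gives the first claim. In a simple algebra, by Lemma \ref{box}, the argument of the outermost $\Box$ is $1$ if $a\sim b$ and $\bot$ otherwise. Now apply Lemma \ref{box} to $\A$, noting that $a\sim b$ excludes $a\sim\neg b$.
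\end{proof}

\subsection{The connexive arrow}\label{arrowsec}

In a simple algebra, we want $a\to b$ to be high if $a\sim b$, and low if $a\sim\neg b$. In all other cases it will copy its consequent, up to double negation. This last clause recalls the three-valued conditional of Cooper \cite{Cooper}.

\begin{definition}\label{arrowdef}
Let $m(x,y):=x\To y$ if $\V$ has weakening, and $m(x,y):=(x\land1)^n\To y$ otherwise. Put
\[
g(x,y):=\neg\neg\bigl((y\lor(\top\cdot E(x,y)))\cdot E(x,\neg y)^*\bigr),\qquad x\to y:=m(x,y)\land g(x,y).
\]
\end{definition}

With either choice of $m$,
\begin{equation}\label{m}
b\leq m(a,b);\qquad a\leq b\text{ implies }1\leq m(a,b);\qquad 1\leq a\text{ implies }m(a,b)=b.
\end{equation}

\begin{lemma}\label{high}
If $a\sim b$ in a simple member of $\V$, then $m(a,b)$ is high.
\end{lemma}

\begin{proof}
With weakening, $m(a,b)\geq\neg a\lor b$. If $a,b$ are low, then $\neg a$ is high. If they are high, then so is $\neg a\lor b\geq b$. If $\neg a=\neg b$, then $\neg a\lor b=\neg b\lor b$ is high. In each case Lemma \ref{simple}(2) applies.

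Without weakening, suppose first that $1\nleq a$. Then $(a\land1)^n=\bot$, and $m(a,b)=\top$ is high. If instead $1\leq a$, then $a$ is high, and hence so is $b=m(a,b)$.
\end{proof}

\begin{lemma}\label{key}
For all $a,b\in\A\in\V$:
\begin{enumerate}
\item if $a\simeq b$, then $a\to b=m(a,b)$; if moreover $a\leq b$, then $1\leq a\to b$;
\item if $a\simeq\neg b$, then $a\to b\leq0$;
\item $(a\to b)\cdot(a\to\neg b)\leq0$;
\item $(a\to b)\simeq\neg(a\to\neg b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $e:=E(a,b)=E(a,\neg\neg b)$ and $f:=E(a,\neg b)$. Then $g(a,b)=\neg\neg p$ and $g(a,\neg b)=\neg\neg q$, where
\[
p:=(b\lor\top e)f^*,\qquad q:=(\neg b\lor\top f)e^*.
\]

(1) Here $e=1$ and $f=\bot$, so $p=\top$ and $g(a,b)=\top$. The second claim follows from \eqref{m}.

(2) Here $f=1$, so $p=\bot$ and $g(a,b)\leq\neg\neg0=0$.

(3) The element $pq$ is a join of four products. One of them is $b\cdot\neg b\cdot e^*f^*\leq0$. Each of the others has $ee^*$ or $ff^*$ as a factor, and so equals $\bot$. Hence $\neg\neg p\cdot\neg\neg q\leq\neg\neg(pq)\leq0$.

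(4) We may assume that $\A$ is simple. If $a\sim b$, then $a\to b$ is high by (1) and Lemma \ref{high}, while $a\to\neg b$ is low by (2). So both sides of (4) are high. If $a\sim\neg b$, then in the same way $a\to b$ is low and $a\to\neg b$ is high, so both sides are low.

In the remaining case $e=f=\bot$, whence $p=b$ and $q=\neg b$. By \eqref{m} we get $b\leq a\to b\leq\neg\neg b$ and $a\to\neg b=\neg b$. So both sides of (4) have negation $\neg b$.
\end{proof}

\begin{theorem}\label{arrow}
In every explosive fixpoint-free variety $\V$, the arrow of Definition \ref{arrowdef} obeys the four connexive theses, both of Kapsner's demands, the identity law $x\to x$, and modus ponens. If it obeys the symmetry law, then $\V$ satisfies $1\leq x\lor\neg x$.
\end{theorem}

\begin{proof}
The identity law follows from Lemma \ref{key}(1), and modus ponens from the last part of \eqref{m}. Since $a\simeq\neg\neg a$ and $\neg a\simeq\neg a$, Lemma \ref{key}(2) gives $a\to\neg a\leq0$ and $\neg a\to a\leq0$. These are Aristotle's theses. The first of them and Lemma \ref{key}(3) yield Kapsner's demands, by explosion.

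Let $u:=a\to b$ and $v:=a\to\neg b$. By Lemma \ref{key}(3), $u\leq\neg v$ and $v\leq\neg u$. By Lemma \ref{key}(4), $u\simeq\neg v$, and therefore also $v\simeq\neg\neg v\simeq\neg u$. Lemma \ref{key}(1) now shows that $u\to\neg v$ and $v\to\neg u$ are designated. These are Boethius' theses.

Finally, let $d:=a\lor\neg a$. Then $d\simeq\top$ by Lemma \ref{simple}(2), so $d\to\top$ is designated. Given the symmetry law, modus ponens shows that $\top\to d$ is designated, and then that $d$ is.
\end{proof}

Under weakening the arrow has more of the usual features of an implication.

\begin{theorem}\label{order}
Let $\V$ be fixpoint-free with weakening.
\begin{enumerate}
\item $\V$ satisfies $x\cdot(x\to y)\leq y$, and $a\to b=1$ defines a partial order on each member of $\V$. In particular, $x\to y$ and $y\to x$ form a system of equivalence formulas.
\item If $\V$ is generated by chains, the suffixing law $(x\to y)\to((y\to z)\to(x\to z))$ holds.
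\end{enumerate}
\end{theorem}

\begin{proof}
(1) Since $a\to b\leq a\To b$ and $a\to a=1$, only transitivity needs proof. Call $d$ \emph{dense} if $\neg d=0$. The dense elements form a filter. It follows that $a\to b=1$ iff $a\leq b$, $E(a,\neg b)=0$, and $b\lor E(a,b)$ is dense.

Assume $a\to b=1=b\to c$, so that $a\leq b\leq c$. In a simple quotient we have $a\not\sim\neg b$ and $b\not\sim\neg c$, and either $a\sim b$ or $\neg b=0$. In the latter case $\neg c=\neg b$. In both cases $a\not\sim\neg c$. Hence $E(a,\neg c)=0$.

Next put $e:=E(a,b)E(b,c)$. Modulo the filter generated by $e$ we have $a\simeq b\simeq c$, and so $E(a,c)=1$. Thus $e^k\leq E(a,c)$ for some $k\geq1$, and
\[
\bigl((b\lor E(a,b))(c\lor E(b,c))\bigr)^k\leq(c\lor e)^k\leq c\lor E(a,c).
\]
So $c\lor E(a,c)$ is dense, and $a\to c=1$.

(2) A nontrivial chain has exactly one simple quotient, in which every element is low or high. This divides the chain into two sides. The element $a\to b$ equals $a\To b$ and is high if $a,b$ lie on the same side, and it is $0$ otherwise. If $a,b,c$ lie on one side, the law therefore reduces to suffixing for $\To$. If they do not, two of $a\to b$, $b\to c$, $a\to c$ are $0$, and the third is a high element $h$. Each of $h\to(0\to0)$, $0\to(h\to0)$ and $0\to(0\to h)$ equals $1$.
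\end{proof}

\subsection{Term equivalence}

An $\FLew$-algebra is \emph{pseudocomplemented} if it satisfies $x\land\neg x\approx0$, \emph{involutive} if it satisfies $\neg\neg x\approx x$, and \emph{divisible} if it satisfies $x(x\To y)\approx x\land y$.

\begin{theorem}\label{termeq}
Let $\V$ be fixpoint-free with weakening.
\begin{enumerate}
\item If $\V$ is pseudocomplemented, our arrow equals \eqref{old}, and $x\To y\approx x\to(x\land y)$ holds.
\item If $\V$ is involutive or divisible, then $x\To y\approx w\cdot((wx\lor y)\to y)$ holds, where $w:=\neg(x\cdot\neg y)$.
\end{enumerate}
In all three cases, $\V$ is term equivalent to a variety in the language $\{\land,\lor,\cdot,\to,\neg,0,1\}$.
\end{theorem}

\begin{proof}
(1) If $a^2=0$, then $a=a\land\neg a=0$. So $0$ is the only nilpotent element, and simple algebras have two elements. Applying \eqref{nil} to $cd$, we see that $c\leq\neg d$ holds as soon as it holds in all two-element quotients.

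Both $g(x,y)$ and $y\To\neg\neg x=\neg(y\cdot\neg x)$ are negations, and in the two-element algebra $g$ is the biconditional. Hence
\[
(x\To y)\land(y\To\neg\neg x)\leq g(x,y)\leq y\To\neg\neg x.
\]
Taking meets with $x\To y$ identifies the arrow with \eqref{old}. Substituting $x\land y$ for $y$ in \eqref{old} gives $x\To y$.

(2) We have $w=x\To\neg\neg y\geq x\To y$ and $y\leq wx\lor y\leq\neg\neg y$. So $wx\lor y\simeq y$, and Lemma \ref{key}(1) gives
\[
(wx\lor y)\to y=(wx\lor y)\To y=w\To(x\To y).
\]
In the divisible case, multiplying by $w$ yields $w\land(x\To y)=x\To y$. In the involutive case $w=x\To y$, and the displayed element is $1$.
\end{proof}

For Heyting algebras, (1) gives back the two translations of \cite{FLP}. The translation $x\to(x\land y)$ cannot work beyond the pseudocomplemented varieties, whichever arrow is chosen. Indeed, let $d:=a\lor\neg a$ in an $\FLew$-algebra, so that $\neg d\leq d$. If this translation defines $\To$, then Aristotle 1 gives
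\[
a\land\neg a\leq\neg d\leq d\To\neg d=d\to\neg d=0.
\]

\section{Connexive substructural logics}\label{logic}

\subsection{The characterisation}

\begin{theorem}\label{main}
Let $\Lg$ be an explosive substructural logic that does not prove $x\lor\neg x$, and let $\V$ be its variety. The following are equivalent:
\begin{enumerate}
\item $\Lg$ is deductively equivalent to a strongly connexive logic with the same negation, whose arrow obeys the identity law and modus ponens;
\item $\Lg$ is deductively equivalent to a connexive logic with the same negation;
\item some binary term obeys Aristotle 1 and Boethius 1 in $\Lg$;
\item $\V$ is fixpoint-free;
\item $\Lg$ proves $\neg((x\Eq\neg x)^n)$ for some $n\geq1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (1) implies (2), and (2) implies (3). Lemma \ref{nec} leads from (3) to (4), which is equivalent to (5) by Lemma \ref{ff}. Finally, (4) implies (1) by Theorem \ref{arrow} and Subsection \ref{equiv}.
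\end{proof}

The hypothesis on excluded middle serves only to refute the symmetry law. With weakening, no case is left undecided.

\begin{corollary}\label{L3}
An axiomatic extension of $\FLew$ is deductively equivalent to a connexive logic with the same negation iff it is strictly weaker than classical logic and is not contained in three-valued \L ukasiewicz logic. The connexive logic can then be chosen strongly connexive.
\end{corollary}

\begin{proof}
If $a\lor\neg a=1$, then $a=a(a\lor\neg a)=a^2$. So only classical logic and the inconsistent logic prove excluded middle. The latter proves the symmetry law.

In the two-element algebra, Aristotle 1 forces $0\to1=1\to0=0$. Boethius 1 then gives $(a\to a)\to1=1$, whence $a\to a=1$. So in classical logic the arrow is the biconditional, which is symmetric. All other logics are covered by Theorem \ref{main} and Lemma \ref{ff}.
\end{proof}

\begin{example}
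Let $k\geq3$. If $k$ is odd, $\Luk_k$ has a fixpoint. If $k$ is even, then $a\Eq\neg a$ is never $1$, so $\Luk_k$ satisfies $(\mathrm F_{k-1})$. Hence Corollary \ref{L3} provides a connexive equivalent of $k$-valued \L ukasiewicz logic exactly for even $k$. It also provides one for the logic of Chang's MV-algebra, which satisfies $(\mathrm F_2)$. In these logics the arrow obeys suffixing and can replace $\To$, by Theorems \ref{order} and \ref{termeq}. None of them is pseudocomplemented, so all lie outside the range of \eqref{old}.
\end{example}

\subsection{Changing the negation}

A deductive equivalence may also reinterpret negation by some other term $Nx$. We require the connexive logic to be \emph{negation-consistent}, meaning that no formula is a theorem together with its negation.

The proof of Theorem \ref{halving} relies on the shape of $\neg$. For finite algebras it can be replaced by Brouwer's theorem that every continuous self-map of a finite-dimensional cube has a fixpoint. That theorem is a familiar tool for self-reference in \L ukasiewicz logic \cite{HPS}. To apply it to an arbitrary finite algebra, we use a Kuratowski-style embedding into a cube.

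\begin{lemma}\label{brouwer}
Let $\A$ be a finite $\FLew$-algebra and $k\geq1$. Let $N:A\to A$ satisfy $(a\Eq b)^k\leq Na\Eq Nb$ for all $a,b$. Then for every nilpotent $z$ there is $w$ with $z^k\leq w\Eq Nw$.
\end{lemma}

\begin{proof}
Let $z^M=0$, and give $Q:=[0,M]^A$ the maximum norm. Define $i:A\to Q$ and $r:Q\to A$ by
\[
i(a)(p):=\min\{j\in\mathbb Z_{\geq0}:z^jp\leq a\},\qquad r(f):=\bigvee_{p\in A}z^{\lceil f(p)\rceil}p.
\]
Every joinand of $r(i(a))$ is below $a$, and the one for $p=a$ equals $a$. So $r(i(a))=a$. For integers $j\geq0$, the definitions also give:
\begin{enumerate}
\item[(a)] if $z^j\leq a\Eq b$, then $\|i(a)-i(b)\|\leq j$;
\item[(b)] if $\|f-h\|\leq j$, then $z^j\leq r(f)\Eq r(h)$.
\end{enumerate}
Put $G:=i\circ N\circ r$. By (b), the hypothesis and (a), $\|f-h\|\leq1$ implies $\|G(f)-G(h)\|\leq k$.

Let $H(f)$ be the weighted average of the points $G(h)$, where $h$ ranges over the integer points of $Q$ and has weight $\max(0,1-\|f-h\|)$. The total weight is always positive. So $H:Q\to Q$ is continuous, and $\|H(f)-G(f)\|\leq k$.

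Take a fixpoint $f$ of $H$ and put $w:=r(f)$. Then $\|f-G(f)\|\leq k$ and $r(G(f))=Nw$. Now apply (b).
\end{proof}

\begin{theorem}\label{anyneg}
Let $\Lg$ be an axiomatic extension of $\FLew$ that is strictly weaker than classical logic, and whose variety $\V$ is generated by its finite members. The following are equivalent:
\begin{enumerate}
\item $\Lg$ is deductively equivalent to a negation-consistent connexive logic;
\item $\V$ is $n$-bounded for some $n$.
\end{enumerate}
Under (2), even without the assumption on finite members, the connexive logic can be chosen strongly connexive, with the identity law and modus ponens.
\end{theorem}

\begin{proof}
Assume (1), and let $N$ and $\to$ be the translated connectives. Every constant term equals $0$ or $1$ in $\V$, so negation-consistency gives $N1=0$. Suppose $a=Na$, and put $u:=a\to a$. Boethius 1 gives $u\to Nu=1$, so Aristotle 1 gives $N1=1$, and the algebra is trivial. As in Lemma \ref{ff}, $\V$ therefore satisfies $(x\Eq Nx)^s\approx0$ for some $s\geq1$.

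In the free algebra on $x,y$, the element $Nx\Eq Ny$ lies in the filter generated by $x\Eq y$. So $\V$ satisfies $(x\Eq y)^k\leq Nx\Eq Ny$ for some $k\geq1$. Put $n:=ks$. By Lemma \ref{brouwer}, $z^n=0$ for all nilpotent $z$ in finite members of $\V$.

Every element $a\cdot\neg(a^{2n})$ is nilpotent. Hence $(x\cdot\neg(x^{2n}))^n\approx0$ holds in the finite members, and so in $\V$. Thus $a^{2n}=0$ implies $a^n=0$ throughout $\V$. Given a nilpotent $z$, apply this to $a=z^{2^j}$ for decreasing $j$ to obtain $z^n=0$.

Now assume (2), and define
\[
Nx:=(\neg x)^n,\qquad D(x,y):=\Box(Nx\Eq Ny),\qquad x\to y:=(x^n\To y)\land D(x,y)^n.
\]
In a simple algebra, $Na$ is $1$ if $a=0$, and is $0$ otherwise. Write $a\equiv b$ if, in each simple quotient, $a$ and $b$ are both zero or both nonzero. By Lemma \ref{box}, $a\to b=1$ whenever $a\equiv b$ and $a^n\leq b$. This gives the identity law, and modus ponens is clear. The same lemma gives $a\to Na=Na\to a=0$, and Aristotle's theses follow.

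Put $u:=a\to b$ and $v:=a\to Nb$. The product $D(a,b)D(a,Nb)$ vanishes in every simple quotient, so its $n$th power is $0$. Hence $uv=0$, and both of Kapsner's demands are met. It also follows that $u^n\leq Nv$ and $v^n\leq Nu$.

In a simple algebra, exactly one of $a\equiv b$ and $a\equiv Nb$ holds, and $a^n\To c\neq0$ whenever $a\equiv c$. So exactly one of $u,v$ is nonzero in each simple quotient. This means that $u\equiv Nv$ and $v\equiv Nu$, and Boethius' theses follow.

Finally, $a\lor\neg a\equiv1$. As in Theorem \ref{arrow}, the symmetry law would therefore imply excluded middle.
\end{proof}

Thus three-valued \L ukasiewicz logic becomes connexive after a change of negation. On the other hand, the proof bounds the nilpotents of the finite members without any assumption on generation. So no change of negation helps when $\V$ contains infinitely many $\Luk_k$. This covers $\FLew$ itself, H\'ajek's basic logic and infinite-valued \L ukasiewicz logic.

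\subsection{Three limitations}

In $\mathrm{CHL}$ the arrow replaces the original implication, and it obeys suffixing. We show that neither feature can be added to Theorem \ref{main}, and that explosion cannot be removed from it.

\begin{example}[The residual cannot always be deleted]\label{ex:res}
Consider the chain
\[
0<b_0<b_1<b_2<a_0<a_1<a_2<a_3<d<1.
\]
Define a commutative product with unit $1$ and zero $0$ by
\[
d^2=d,\quad da_i=a_0,\quad db_j=b_0,\quad a_ib_j=b_ib_j=0,\quad
a_ia_j=\begin{cases}b_0&\text{if }ij\leq1,\\ b_1&\text{if }ij=2,\\ b_2&\text{if }ij\geq3.\end{cases}
\]
The product is monotone, and the blocks $\{0\}$, $\{b_j\}$, $\{a_i\}$, $\{d,1\}$ multiply as in $\Luk_4$. Any product of three elements other than $1$ is the least element of its block, so the product is associative. We obtain an $\FLew$-algebra $\A$, and these blocks are the elements of $\A/\{d,1\}\cong\Luk_4$. Hence $x\Eq\neg x\leq a_3$ for all $x\in A$, and $\A$ satisfies $(\mathrm F_3)$.

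Suppose $u\neq1$. If $u\To v$ is one of $b_1,a_1,a_2$, then multiplication by $u$ must separate that element from its successor. So $u\To v$ is never $b_1$. It is $a_1$ only if $u\in\{a_1,a_2\}$, and it is $a_2$ exactly when $(u,v)=(a_1,b_1)$. It follows that $A\setminus\{a_1,a_2\}$ and $A\setminus\{b_1,a_2\}$ are subalgebras, and that $B:=A\setminus\{a_2\}$ is closed under $\land,\lor,\cdot,\neg$.

Let $\to$ be any term obeying Aristotle 1. Every pair from $B$ other than $\{a_1,b_1\}$ lies in one of the two subalgebras. The images of $a_1$ and $b_1$ in $\Luk_4$ are negations of each other, so $a_1\to b_1=b_1\to a_1=0$. Thus $B$ is closed under $\to$, whereas $a_1\To b_1\notin B$. Therefore $\To$ is not definable from $\land,\lor,\cdot,\to,\neg,0,1$.
\end{example}

\begin{example}[Suffixing cannot always be had]\label{ex:suff}
Take the lattice $0<b<p,p',q,q'<c<1$, whose four middle elements are pairwise incomparable. Extend priming to an involution with $0'=1$ and $b'=c$. Let $1$ be the unit. For $u,v\neq1$, put $uv=0$ if $u\leq v'$, and $uv=b$ otherwise.

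Products of three elements other than $1$ vanish. For $u\neq1$ with $u\nleq v$, the residual $u\To v$ is $u'$ if $v=0$, and is $c$ otherwise. So we have an $\FLew$-algebra with $\neg u=u'$. It satisfies $(\mathrm F_3)$, since $c^3=0$. The transpositions $\sigma=(q\ q')$ and $\pi=(p\ p')$ are automorphisms.

Suppose a term $\to$ obeys Aristotle 1, Boethius 1, the identity law and suffixing, and that $x\to y=1$ implies $x\leq y$. Put $u:=p\to q$. Then $\sigma u=p\to q'$, so Boethius 1 gives $u\to\neg\sigma u=1$. By Aristotle 1, $\sigma u\neq u$, and hence $u\in\{q,q'\}$. In the same way $v:=q\to p$ lies in $\{p,p'\}$, and $q\to p'=v'$.

Suffixing at $(p,q,p)$ and at $(p,q,p')$ gives $u\leq v\to1$ and $u\leq v'\to0$. Both right-hand sides are fixed by $\sigma$, so they are at least $q\lor q'=c$. Applying $\pi$, we also get $c\leq v\to0$. Boethius 1 now yields
\[
c\leq v\to1\leq\neg(v\to0)\leq b,
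\]
which is false.
\end{example}

\begin{example}[Explosion cannot be removed]\label{ex:expl}
Take the lattice $\bot<1<p,p'<0<\top$, with $p,p'$ incomparable. Let $1$ be the unit and let $\bot$ be absorbing. Put $pp'=p'p=0$, and let all other products of elements strictly above $1$ be $\top$. This product is associative and preserves joins. So we have an $\FLe$-algebra, in which $\neg$ exchanges $\bot$ with $\top$, $1$ with $0$, and $p$ with $p'$.

This algebra and the three-element Heyting chain both satisfy $x\Eq\neg x\leq y$. The variety they generate therefore has no fixpoints in its nontrivial members, and it refutes excluded middle.

For any term $\to$, the automorphism $(p\ p')$ exchanges $\top\to p$ and $\top\to\neg p$. So these two elements are both designated or both $\bot$. The first case violates Kapsner's second demand. In the second case Boethius 1 makes $\bot\to\neg\bot$ designated, which violates his first demand.
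\end{example}

\section{Philosophical upshots}\label{phil}

The formula $x\Eq\neg x$ is the propositional form of the Liar, and a variety is fixpoint-free exactly when this formula is inconsistent in its logic. Within the scope of Theorem \ref{main}, then, a logic can define a connexive arrow for its own negation precisely when it cannot accommodate a Liar sentence. Neither contraction nor the law $\neg(x\land\neg x)$ is required.

Fazio, Ledda and Paoli ask whether their arrow is too close to a biconditional. The proof of Corollary \ref{L3} shows that, with weakening, some such resemblance is unavoidable: every arrow that is connexive for $\neg$ agrees with the biconditional on $\{0,1\}$. Any asymmetry has to come from the nonclassical values.

\section{Conclusions and open problems}\label{concl}

For axiomatic extensions of $\FLew$ with their own negation, Corollary \ref{L3} is a complete answer. We have not settled the following questions.
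\begin{itemize}
\item \emph{Treat non-explosive logics.} Some of them are covered by \cite{FS}. The proof of Lemma \ref{nec} shows that $x\Eq\neg x\vdash0$ is necessary for the four theses, but we do not know whether it suffices. By Example \ref{ex:expl}, strong connexivity needs a different criterion.
\item \emph{Remove the finite model property from Theorem \ref{anyneg}.} Our use of Brouwer's theorem depends on finiteness.
\item \emph{Determine when the residual can be deleted.} The boundary lies between Theorem \ref{termeq} and Example \ref{ex:res}.
\item \emph{Dispense with exchange.} Commutativity is used both in Theorem \ref{halving} and in the description of filters.
\end{itemize}

\end{document}
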